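\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\Large\bf UNIFIED CONSTRAINED DYNAMICS\\[2mm] WITHOUT RANK CONDITIONS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{quotation}
A unified classical dynamics is constructed for an arbitrary finite set of
constraints. They may be reducible or singular, and the rank of their Poisson
brackets may vary, so that the two Dirac classes need not be separable even
locally. The BRST complex is the Jacobian ring of one explicit function. A
generating equation is shown to have a solution, unique up to a canonical
transformation, which yields the nilpotent differential, the brackets and the
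Hamiltonian. No operator theory of the same generality exists: at a generic
point where second--class constraints degenerate, the Dirac observables admit
no star product.
\end{quotation}

\section{Introduction}

Batalin and Tyutin \cite{BT1,BT2} described Hamiltonian constraints by
generating equations that contain the fundamental brackets and make no
reference to Dirac's two classes \cite{Dirac}. In \cite{BT2} they fixed the
solution up to a canonical transformation and extracted from it a nilpotent
operator and a Hamiltonian. Three hypotheses enter that work. The constraints
are regular and irreducible (Eq.~(2.17) there). The numbers of first-- and
second--class constraints are constant (Eqs.~(2.18), (2.19)). An Abelian basis
of constraints exists (Eqs.~(2.12), (2.16)). The Dirac splitting is thus not
used, but it is still assumed to be locally possible. This excludes degenerate
systems \cite{STZ}, in which $\{\Theta^\alpha,\Theta^\beta\}$ changes rank on
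the constraint surface.

Later schemes relax some of these hypotheses. The method of \cite{BLM} uses a
projector onto the first--class combinations, and the weak Poisson structures
of \cite{LS} use a gauge foliation. Both presuppose constant rank. The homotopy
Poisson algebras of \cite{OP,CF,Sch} belong to regular first--class surfaces.
The BFV complexes of \cite{St,ML} allow singular constraints, but only
first--class ones. Closest to our aim is Kimura's work \cite{Ki}, which applies
the BFV construction to the ideal of all first--class functions vanishing on
the surface. Combined with \cite{St,ML}, this idea can reach the Dirac
observables without constant rank, so we do not claim novelty for ghost number
zero alone. However, it requires the first--class constraints to be extracted
beforehand. Also, as Kimura shows, its higher cohomology is in general not the
cohomology along the gauge orbits.

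Here we remove all three hypotheses at the classical level. For an arbitrary
finite set of constraints we prove the following.

\begin{itemize}
\item[(A)] {\it The explicit, finitely generated complex $\cB$ of Eq.~(2.5) has
the Dirac algebra of observables as its cohomology in ghost number zero. Its
cohomology depends only on the ideal of the constraints. For smooth regular
bosonic constraints of constant rank, $\cB$ is the complex of forms along the
gauge orbits in all ghost numbers.}

\item[(B)] {\it A solution of the generating equation (2.15) defines a homotopy
Poisson algebra with the cohomology of $\cB$. This cohomology is therefore a
Poisson superalgebra, with the bracket (2.8), and it carries a
gauge--independent Hamiltonian evolution.}

\item[(C)] {\it The generating equation always has a solution, and the solution
is unique up to a canonical transformation. It can be chosen invariant under
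any affine symmetry group that acts linearly on the constraints.}
\end{itemize}

These statements do not supply the operator algebra that \cite{BT2} considers
at constant rank. Our last result shows that no such algebra exists in general.

\begin{itemize}
\item[(D)] {\it Near a fold point, which is the generic type of point where
second--class constraints degenerate, the Dirac algebra has no associative
formal deformation.}
\end{itemize}

Several tools are borrowed. Section 4 adapts the homological perturbation
theory of the master equation \cite{HT}, in the form given by Felder and
Kazhdan \cite{FK} for singular critical loci. Section 3 uses Voronov's derived
brackets \cite{Vo} and a Taylor shift of the kind familiar from Fedosov's work
\cite{Fe}. The bracket (2.8) is related to Michor's bracket of forms on a
symplectic manifold \cite{Mi}. Poisson algebras without a quantization are
known from \cite{Ma}. The point of (D) is that one arises from a stable
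singularity of a constrained system.

Notations and Conventions. We write $\varepsilon$ for the Grassmann parity and
$\gh$ for the ghost number, and all quantities are homogeneous in both.
Commutators are graded, and derivatives act from the left. A sign is written as
$\pm$ when its value plays no role.

\section{Rank--Free Version of Generating Equations}

Let $\Gamma^A$, $A=1,\dots,N$, be even and odd coordinates on an open domain
$U$. Let $F$ be either the algebra of smooth functions on $U$ or the algebra of
polynomials in $\Gamma$. Let $\omega$ be an even closed two--form whose matrix
is invertible over $F$. For $f\in F$ there is a unique contraction
$k_f=k^A(\Gamma)\,\partial/\partial(d\Gamma^A)$ with $k_f\omega=df$, and the
Poisson bracket is
\[
\{f,g\}=(-1)^{\varepsilon(f)}k_f(dg). \tag{2.1}
\]
Take any functions $\Theta^\alpha\in F$, $\alpha=1,\dots,M$, of parities
$\varepsilon_\alpha$, and let $I$ be the ideal they generate. Dirac's
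observables are the first--class functions modulo those in $I$:
\[
\cD=\cN/(\cN\cap I),\qquad \cN=\{f\in F:\ \{f,I\}\subset I\}. \tag{2.2}
\]
The bracket (2.1) makes $\cD$ a Poisson algebra.

To each constraint we attach a ghost and its differential:
\[
\varepsilon(C_\alpha)=\varepsilon_\alpha+1,\quad \gh(C_\alpha)=1,\qquad
\gamma_\alpha=dC_\alpha,\quad \gh(\gamma_\alpha)=2. \tag{2.3}
\]
We put $\gh(d\Gamma^A)=1$ and $z^a=(\Gamma^A,d\Gamma^A,C_\alpha,\gamma_\alpha)$.
Let $\cA=F[d\Gamma,C,\gamma]$. By a vector field we mean an operator
$K=K^a\partial/\partial z^a$ with $K^a\in\cA$. The differential $d$ is one
such field. The basic object is the even function
\[
W=\omega+d(C_\alpha\Theta^\alpha),\qquad \gh(W)=2,\qquad dW=0. \tag{2.4}
\]
Its Jacobian ideal and Jacobian ring are
\[
J=\{KW:\ K\ \hbox{a vector field}\},\qquad \cB=\cA/J. \tag{2.5}
\]
Since $d(KW)=[d,K]W$, the differential $d$ acts on $\cB$.

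For bosonic variables the meaning of $\cB$ is easy to read off. Put
$\psi^A=d\Gamma^A-C_\alpha\{\Theta^\alpha,\Gamma^A\}$. Then
\[
W=\tfrac12\omega_{AB}\psi^A\psi^B+\gamma_\alpha\Theta^\alpha
+\tfrac12C_\alpha C_\beta\{\Theta^\alpha,\Theta^\beta\}, \tag{2.6}
\]
so $\cB$ is defined by $\psi^A=0$ and
\[
\Theta^\alpha=0,\quad \{\Theta^\alpha,\Theta^\beta\}C_\beta=0,\quad
\gamma_\alpha\partial_A\Theta^\alpha
+\tfrac12C_\alpha C_\beta\,\partial_A\{\Theta^\alpha,\Theta^\beta\}=0. \tag{2.7}
\]
The second relation restricts the ghosts to first--class directions. It needs
no projector and no inverse matrix, and it makes sense where the rank jumps.

An element $f\in\cA$ represents a cocycle of $\cB$ when $df=K_fW$ for some
vector field $K_f$. For two cocycles we set
\[
\{f,g\}=(-1)^{\varepsilon(f)}K_f(dg)=(-1)^{\varepsilon(f)}K_fK_gW\pmod J.
\tag{2.8}
\]
Section 3 shows that this is a well--defined Poisson bracket on the cohomology
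$H(\cB)$. We now prove (A), and identify the bracket along the way.

{\it Ghost number zero.} The part of $J$ of ghost number zero is generated by
$\partial W/\partial\gamma_\alpha=\Theta^\alpha$. Hence $\cB^0=F/I$, and there
are no coboundaries in this degree. A vector field of ghost number $-1$ has the
form $K=k+u_\alpha\partial/\partial C_\alpha
+\sigma_\alpha\partial/\partial\gamma_\alpha$, where $k$ is a contraction,
$u_\alpha\in F$ and $\gh(\sigma_\alpha)=1$. It gives
\[
KW=k\omega\pm C_\alpha\,k(d\Theta^\alpha)\pm u_\alpha d\Theta^\alpha
+\sigma_\alpha\Theta^\alpha. \tag{2.9}
\]
Suppose $df=KW$. The terms containing $C$ show that $k(d\Theta^\alpha)\in I$.
The other terms show that $k\omega\equiv df'$ modulo $I\,d\Gamma$, with
$f'=f\pm u_\alpha\Theta^\alpha$. As $\omega$ is invertible, $k_{f'}\equiv k$
modulo $I$, and so $f'\in\cN$. Conversely, for $f\in\cN$ take $k=k_f$ and
$u=0$, and choose $\sigma$ to cancel the second term of (2.9). Then $KW=df$,
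and (2.8) reduces to (2.1). Thus $H^0(\cB)=\cD$, with the Dirac bracket.

{\it Change of constraints.} Add a redundant constraint
$\Theta^0=u_\alpha\Theta^\alpha$. In the variables
$C'_\alpha=C_\alpha+C_0u_\alpha$, $\gamma'_\alpha=dC'_\alpha$, the new $W$
takes the old form and does not contain $C_0,\gamma_0$. The new complex is
therefore $\cB[C_0,\gamma_0]$ with $dC_0=\gamma_0$. It has the same cohomology
and the same bracket (2.8). Any two finite generating sets of $I$ are compared
in this way through their union.

{\it Regular constraints.} Let the variables be bosonic, the functions smooth,
and the $d\Theta^\alpha$ independent on $\Sigma=\{\Theta=0\}$. Shrinking $U$
around $\Sigma$ does not change $\cB$. We may therefore regard $U$ as a tubular
neighbourhood of $\Sigma$ with fibre coordinates $\Theta^\alpha$. Let
$\omega_\Sigma$ be the induced form on $\Sigma$, pulled back to $U$. The
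relative Poincar\'e lemma gives $\omega=\omega_\Sigma+d(a_\alpha\Theta^\alpha)$
with one--forms $a_\alpha$. With $C'=C+a$ and $\gamma'=dC'$ we have
$W=\omega_\Sigma+\gamma'_\alpha\Theta^\alpha-C'_\alpha d\Theta^\alpha$. The
ideal $J$ sets $\Theta,d\Theta,C',\gamma'$ to zero, so that
\[
\cB=\Omega(\Sigma)\big/\bigl(\iota_v\omega_\Sigma,\ d\,\iota_v\omega_\Sigma:\
v\ \hbox{tangent to}\ \Sigma\bigr). \tag{2.10}
\]
The rank of $\omega_\Sigma$ is still arbitrary here.

If the rank is constant, then locally
$\omega_\Sigma=\frac12\omega_{ij}(u)\,du^idu^j$ with $\omega_{ij}$ invertible.
The ideal in (2.10) is then generated by the $du^i$, and $\cB$ is the complex
of forms along the gauge orbits. This completes the proof of (A). For a cocycle
write $df=du^i\,\nabla_if$. Then (2.8) becomes
\[
\{f,g\}=\omega^{ij}\,\nabla_if\,\nabla_jg\pmod J. \tag{2.11}
\]
Up to sign conventions this is the binary bracket of \cite{OP}. For
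first--class constraints that bracket is known to agree in cohomology with the
BFV bracket \cite{Sch}.

\medskip
We now return to arbitrary constraints and set up the generating equation.
Introduce variables $\xi_a$ of parity opposite to $z^a$, with
$\gh(\xi_a)=1-\gh(z^a)$, and the antibracket $(z^a,\xi_b)=\delta^a_b$. As
usual,
\[
(G,G')=-(-1)^{(\varepsilon(G)+1)(\varepsilon(G')+1)}(G',G),
\]
and $(G,\cdot)$ is a left derivation. To a vector field $K$ there corresponds a
function $\tilde K$, linear in $\xi$, such that
\[
(\tilde K,f)=Kf\quad(f\in\cA),\qquad
(\tilde K,\tilde L)=\widetilde{[K,L]}. \tag{2.12}
\]

Give $\xi_a$ the {\it degree} $1$ and $z^a$ the degree $0$. The operator
$\delta=(W,\cdot)$ on $\cA[\xi]$ lowers the degree by one, and its homology in
degree zero is $\cB$. We remove its other homology by Tate's procedure. For
$r=1,2,\dots$ adjoin generators $\zeta_i$ of degree $r+1$ whose images
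$\delta\zeta_i$ generate the homology in degree $r$. Their parities and ghost
numbers are chosen so that $\delta$ is odd and has ghost number $1$. There may
be infinitely many of them in each degree. We obtain
\[
R=\cA[\xi,\zeta]=\bigoplus_{r\ge0}R_r,\qquad H_0(R,\delta)=\cB,\qquad
H_r(R,\delta)=0\quad(r>0). \tag{2.13}
\]

To each $\zeta_i$ assign a parameter $c^i$ of opposite parity, with
$\gh(c^i)=1-\gh(\zeta_i)$ and $(c^i,\zeta_j)=\delta^i_j$. These parameters are
dynamically passive, like the $\Gamma^*_A$ of \cite{BT2}. Put
$|c^i|=\deg\zeta_i-1\ge1$, and extend $|\cdot|$ additively to monomials $m$ in
the $c^i$. Consider formal sums
\[
G=\sum_{m,r}G_{m,r}\,m,\qquad G_{m,r}\in R_r. \tag{2.14}
\]
The term $G_{m,r}m$ has degree $r$ and {\it weight} $r-|m|$. Let $\cE$ consist
of the sums whose weight is bounded below. The operator $\delta$ acts on their
coefficients.

The antibracket adds the weights and subtracts one, and it is well defined on
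$\cE$. Indeed, in each of its terms that involves the index $i$, one factor is
differentiated by $\zeta_i$. At fixed weight each coefficient of that factor is
a polynomial, so only finitely many $i$ contribute. The same holds for double
brackets, so the Leibniz and Jacobi identities are valid.

Let $\cM_w$ consist of the sums of weight $\ge w$ that vanish at $c=0$ and
whose part of weight $w$ is at least quadratic in $c$. The generating equation
is
\[
(S,S)=0,\qquad \varepsilon(S)=0,\qquad \gh(S)=2, \tag{2.15}
\]
with the boundary condition
\[
S=S_0+S_1+T,\qquad S_0=W+\tilde d,\qquad S_1=(\delta\zeta_i)\,c^i,\qquad
T\in\cM_0. \tag{2.16}
\]

We shall use one estimate repeatedly. For any $S$ of the form (2.16), any
$T\in\cM_0$ and any $G$ of degree $\ge r$,
\[
(S,G)=\delta G+(\hbox{degree}\ge r),\qquad (T,G)=(\hbox{degree}\ge r).
\tag{2.17}
\]
Indeed, the degree can fall only when $G$ is differentiated by $\xi_a$ or by
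$\zeta_i$. In the first case the loss is $1$, and all terms of $S$ other than
$W$ have degree $\ge1$. In the second case the loss is $\deg\zeta_i$. A term of
$T$ containing $c^i$ has positive weight or contains another $c$, so its degree
is at least $|c^i|+1=\deg\zeta_i$. Only $W$ and $S_1$ can therefore lower the
degree, and together they give $\delta G$.

\section{Nilpotent Differential and Hamiltonian}

Let $S$ solve (2.15), (2.16). Its existence is proved in Section 4. The
dynamical variables form the $c$--independent part $\hat R=\prod_rR_r$ of
$\cE$. To obtain their brackets we need one more set of passive parameters,
$\eta^a$, with the gradings of $z^a$. We use formal series in $\eta$ with
coefficients in $\cE$ and with weight bounded below.

Let $(\ ,\ )'$ be the antibracket in which $\eta^a$ replaces $z^a$ as the
partner of $\xi_a$, while $z^a$ is inert. Let $\tau$ be the Taylor expansion of
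the substitution $z\to z+\eta$, so that $(\tau G,\tau G')'=\tau(G,G')$. Let
$d_z$ act as $d$ on $z$ and annihilate all other variables. It is an odd
derivation of $(\ ,\ )'$. Define
\[
\bar S=\tau S-S_0,\qquad \nabla=d_z+(\bar S,\cdot)', \tag{3.1}
\]
where $S_0$ is not shifted.

Since $S_0$ is independent of $\eta$, we have
$(S_0,\cdot)'=(dz^a)\,\partial/\partial\eta^a$. It follows that
$(S_0,S_0)'=0$ and $(S_0,\tau S)'=d_z\tau S$. Also $d_zS_0=0$, because $dW=0$
and $d^2=0$. Hence
\[
d_z\bar S+\tfrac12(\bar S,\bar S)'=\tfrac12\tau(S,S)=0,\qquad \nabla^2=0.
\tag{3.2}
\]

The space of series is the direct sum of $\hat R$ and the space $\cK$ of series
vanishing at $\eta=c=0$. The first is Abelian for $(\ ,\ )'$, and the second is
closed under it. Since $S|_{c=0}=S_0$, we have $\bar S\in\cK$, and so
$\nabla\cK\subset\cK$.

Voronov's theorem \cite[Theorem 1]{Vo} now applies. It states that if a Lie
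superalgebra is the direct sum of a subalgebra and an Abelian subalgebra, and
an odd derivation of square zero preserves the former, then its derived
brackets make the latter an $L_\infty$ algebra. Here, with the parity shifted
as usual for an antibracket, the derived brackets are
\[
l_k(f_1,\dots,f_k)=(\dots(\nabla f_1,f_2)',\dots,f_k)'\big|_{\eta=c=0},\qquad
f_j\in\hat R. \tag{3.3}
\]
Each $l_k$ is a derivation in its last argument, and by graded symmetry in all
of them. So $\hat R$ is a homotopy Poisson algebra. In particular, the
truncated operator
\[
Qf\equiv l_1(f)=(S,f)\big|_{c=0} \tag{3.4}
\]
is nilpotent, and $\{f,g\}=(-1)^{\varepsilon(f)}l_2(f,g)$ induces a Poisson
bracket on its cohomology.

Let us compute this cohomology. Let $\pi:\hat R\to\cB$ take the part of degree
zero modulo $J$. By (2.17), $Q-\delta$ does not lower the degree, and $Q=d$ on
$\cA$. Hence $\pi Q=d\pi$, and $\pi$ is a surjective homomorphism of
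differential algebras. Suppose $Qf=0$ and $\pi f=0$. By (2.13), the lowest
component of $f$ is $\delta g$ for some $g$ of positive degree. Then $f-Qg$
starts in a higher degree, and repeating the step gives a convergent series.
The kernel of $\pi$ is therefore acyclic, and $H(\hat R,Q)=H(\cB,d)$.

Next we compute the bracket. Let $df=K_fW$ with $f\in\cA$, and put
\[
f_{(1)}=-(-1)^{\varepsilon(f)}\tilde K_f,\qquad\hbox{so that}\qquad
df+\delta f_{(1)}=0. \tag{3.5}
\]
The same successive corrections extend $f+f_{(1)}$ to a $Q$--cocycle
${\bf f}$. Do likewise for $g$.

In $l_2({\bf f},{\bf g})$ the function $\bar S$ is differentiated only by
$\eta$ and $c$. The part of degree zero therefore comes from $\tau W$,
$f_{(1)}$ and $g_{(1)}$ alone. The first bracket is
$(\tau W,f_{(1)})'=-K_f^a(z)\,\partial(\tau W)/\partial\eta^a$. Taking the
second bracket, we find, modulo $J$,
\[
\pi\,l_2({\bf f},{\bf g})
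=(-1)^{(\varepsilon(f)+1)(\varepsilon(g)+1)}K_gK_fW=K_fK_gW. \tag{3.6}
\]
The last step uses $[K_f,K_g]W\in J$. So the induced bracket is exactly (2.8).
In particular, (2.8) is independent of all choices and obeys the Jacobi
identity.

Let the initial Hamiltonian $H_0$ be even and first class, as Dirac's
consistency conditions require. Its class in $\cD=H^0(\hat R,Q)$ is represented
by a cocycle $H$. The other representatives, with the corresponding equations
of motion, are
\[
H_\Psi=H+Q\Psi,\qquad \gh(\Psi)=-1,\qquad \dot f=\{f,H_\Psi\}. \tag{3.7}
\]
Since $Q$ differentiates the bracket, this evolution commutes with $Q$. For a
cocycle $f$, the term $\{f,Q\Psi\}$ is $Q$--exact. The evolution of cohomology
classes is thus independent of the gauge Fermion $\Psi$. This proves (B).

One part of the operator formalism also survives without rank conditions. It is
a BRST form of Kostant's prequantization \cite{Ko}. Suppose $\omega=d\theta$,
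and put
\[
\hat\Omega=i\hbar\,d+\theta+C_\alpha\Theta^\alpha,\qquad
\hat\Omega^2=i\hbar W. \tag{3.8}
\]
Euler's identity for the ghost number shows that $W\in J$. So $\hat\Omega$ is
nilpotent on the complexified $\cB$. For even $f\in F$ with $df=K_fW$, put
\[
\hat f=f+[\hat\Omega,K_f]=i\hbar L_f+(\hbox{an element of }F),\qquad
L_f=[d,K_f]. \tag{3.9}
\]
As $L_fW=0$, this operator preserves $J$. It commutes with $\hat\Omega$,
because $[\hat\Omega,\hat f]=i\hbar(df-K_fW)=0$. The field $K_g$ annihilates
$F$, so
\[
[\hat f,\hat g]=i\hbar\bigl(L_fg+[\hat\Omega,[L_f,K_g]]\bigr).
\]
Here $L_fg=\{f,g\}$ and $[L_f,K_g]W=d\{f,g\}$. The right side is therefore
$i\hbar\,\widehat{\{f,g\}}$.

Two choices of $K_f$ differ by a field $K$ with $KW=0$. Such a field acts on
$\cB$, so $[\hat\Omega,K]$ is zero in cohomology. If $f=K'W\in I$, the choice
$K_f=[d,K']$ gives $\hat f=0$. The even Dirac observables thus act on the
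cohomology of $\hat\Omega$ with exact commutation relations. This does not
quantize their product. That question is taken up in Section 5.

\section{General Structure of the Generating Function}

We now prove (C). The antibracket lowers the weight by one. It lowers the total
number of $c$'s by at most one, and only when one factor is differentiated by
$\zeta$. Since $S_0$ contains no $\zeta$, any $S$ of the form (2.16) satisfies
\[
(S,\cM_w)\subset\cM_{w-1},\qquad (\cM_w,\cM_{w'})\subset\cM_{w+w'-1}. \tag{4.1}
\]
By (2.13), a $\delta$--closed element of $\cM_w$ of degree $r\ge1$ is the image
under $\delta$ of an element of $\cM_{w+1}$ of degree $r+1$. The preimage can
be chosen to contain the same monomials in $c$.

{\it Existence.} By (2.12), $(S_0,S_0)=2dW+\widetilde{[d,d]}=0$. The part of
$(S_0+S_1,S_0+S_1)$ that has weight $-1$ and is linear in $c$ equals
$2\delta S_1=2(\delta^2\zeta_i)c^i=0$. Together with (4.1) this gives
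\[
(S,S)\in\cM_{-1} \tag{4.2}
\]
for every $S$ of the form (2.16). In particular, $(S,S)$ has degree $\ge1$.

Suppose $(S,S)$ starts with a term $D$ of degree $r$. The identity
$(S,(S,S))=0$ and (2.17) give $\delta D=0$. Choose $G\in\cM_0$ of degree $r+1$
with $2\delta G=-D$. By (2.17),
\[
(S+G,S+G)=(S,S)+2\delta G+(\hbox{degree}\ge r+1)
\]
has degree $\ge r+1$. Starting from $S_0+S_1$ and repeating this step, we
obtain a convergent series that solves (2.15), (2.16).

{\it Uniqueness.} Let $S$ and $S'$ be two solutions, and let $S'-S\in\cM_0$
start with a term $E$ of degree $r\ge2$. We have $2(S,S'-S)+(S'-S,S'-S)=0$, so
(2.17) gives $\delta E=0$. Write $E=\delta Y$, with $Y\in\cM_1$ odd, of ghost
number $1$ and of degree $r+1$. Put
\[
{\cal U}_rG=G+(G,Y)+\tfrac12((G,Y),Y)+\dots \tag{4.3}
\]
The operation $(\cdot,Y)$ lowers neither the weight nor the degree. It raises
the sum of the weight and the number of $c$'s by at least one. So (4.3)
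converges and is a canonical transformation of $\cE$.

By (4.1), all terms of ${\cal U}_rS-S$ lie in $\cM_0$. By (2.17), the first of
them is $E$ plus terms of degree $\ge r+1$, and the others have degree
$\ge r+1$. Hence ${\cal U}_rS$ is a solution that agrees with $S'$ through
degree $r$.

It remains to check that these transformations can be composed. If $G$ has
weight $\ge w$, then $\partial G/\partial c^i$ has degree
$\ge w+\deg\zeta_i-1$. Hence $(G,Y)$, and with it ${\cal U}_rG-G$, has degree
$\ge r+\min(w,0)$. The product ${\cal U}=\cdots{\cal U}_3\,{\cal U}_2$ and its
inverse therefore converge. We conclude that {\it any two solutions are related
by a canonical transformation, $S'={\cal U}S$.}

{\it Change of resolution.} The generators $\zeta_i$ were also a choice. Any
two resolutions (2.13) lie in a third, obtained by joining their generators and
continuing Tate's procedure. So let $R\subset R'$, with additional generators
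$\zeta'_j$ and parameters $c'^j$, and let $S$ be a solution for $R$.

Start the above induction from $S+(\delta\zeta'_j)c'^j$. Since $S$ contains no
$\zeta'$, the error term vanishes at $c'=0$ at every step, and so do the
corrections. The resulting solution reduces to $S$ at $c'=0$. For arguments in
$\hat R$, formula (3.3) involves no derivative by $c'$. The inclusion
$\hat R\subset\hat R'$ therefore preserves all the brackets $l_k$. It commutes
with $\pi$, and so it is an isomorphism in cohomology.

{\it Covariance.} All choices can be avoided. At step $r$ of Tate's procedure,
take as the space of new generators a copy of the whole space of
$\delta$--cycles of degree $r$. Let $h$ send a cycle to its copy, so that
$\delta h=1$ on cycles. In the existence proof take $G=-\frac12hD$. The sums
(2.14) are multilinear maps from the space of generators to $R$, so no basis is
involved.

Now let a group act by affine transformations of $\Gamma$ that preserve
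$\omega$ and transform the $\Theta^\alpha$ by constant matrices. It acts
affinely on $z$, preserves $W$ and commutes with $d$. It therefore acts on $R$
and commutes with $h$. Hence $S$ is invariant and all the $l_k$ are covariant.
This completes the proof of (C).

For example, the constraints of the Brink--Schwarz superparticle are polynomial
and transform linearly under the Lorentz group. They give a polynomial,
Lorentz--covariant complex and generating function, with the locus of zero
momentum included. The resolution used here is very large, but $\cB$ and its
bracket do not depend on it.

\section{Obstruction to the Operator Version}

Consider the canonical pairs $(x,p_x)$, $(y,p_y)$ and any number of further
pairs $(q^j,p_j)$, with the constraints
\[
\Theta^1=p_x,\qquad \Theta^2=p_y-\tfrac12x^2,\qquad
\omega_\Sigma=x\,dx\,dy+dp_j\,dq^j. \tag{5.1}
\]
The constraints are second class except on the fold $x=0$.

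This example is a normal form. Let $\omega_\Sigma$ be a closed two--form on a
manifold of dimension $2n$. Suppose $\omega_\Sigma^n$ vanishes transversally
along a hypersurface, and the restriction of $\omega_\Sigma^{n-1}$ to that
hypersurface is nonzero at some point. Martinet's theorem \cite{Mar} states
that $\omega_\Sigma$ has the form (5.1) near that point. These conditions are
stable under perturbation, and they describe the generic degeneration of
second--class constraints. By (2.10), the Dirac algebra depends only on
$\omega_\Sigma$.

Let $O$ be the complex--valued smooth functions of $(x,y,q,p)$ on a coordinate
box around the origin, or the polynomials in these variables. Let $P\subset O$
consist of the functions of $(q,p)$ alone. A function $f\in O$ has a
first--class extension exactly when $f_x$ and $f_y$ are divisible by $x$.
Therefore
\[
\cD=P+x^2O,\qquad \{f,g\}=x^{-1}(f_yg_x-f_xg_y)+\{f,g\}_{q,p}. \tag{5.2}
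\]

Sections 2--4 apply to this system. The schemes of \cite{BT2,LS} do not, even
classically, because their observables are the invariants of a family of vector
fields on $\Sigma$. Only the zero field annihilates $x^2$, $x^2y$, $q$ and $p$,
and yet $\cD\ne O$.

We now prove (D) in the following form. {\it There is no associative
${\mathbb C}[[\nu]]$--bilinear product $*$ on $\cD[[\nu]]$ such that}
\[
f*g=fg+{\cal O}(\nu),\qquad
\langle f,g\rangle\equiv\nu^{-1}(f*g-g*f)=\{f,g\}+{\cal O}(\nu). \tag{5.3}
\]
Here $\nu=i\hbar$. The product is not required to be local or differential.
Suppose that it exists. We shall use
\[
\{x^2,\cdot\}=-2\partial_y,\qquad \{x^3,\cdot\}=-3x\partial_y,\qquad
\{x^2y,\cdot\}=x\partial_x-2y\partial_y\equiv X. \tag{5.4}
\]

The first step is to find series $u$, $v$, $e$ that begin with $x^2$, $x^3$,
$x^2y$ and satisfy
\[
\langle e,u\rangle=2u,\quad \langle e,v\rangle=3v,\quad \langle u,v\rangle=0,
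\quad v*v=u*u*u. \tag{5.5}
\]
These relations hold modulo $\nu$. Suppose they hold modulo $\nu^n$. Let
$\alpha,\beta,\kappa,\rho\in\cD$ be the coefficients of $\nu^n$ in the four
differences of left and right sides. Apply the derivations
$\langle u,\cdot\rangle$ and $\langle e,\cdot\rangle$ to $v*v-u*u*u$. At order
$\nu^n$ this gives
\[
\rho_y=-x^3\kappa,\qquad (X-6)\rho=2x^3\beta-3x^4\alpha. \tag{5.6}
\]

The space $V=x^3\cD+x^4\cD=x^3P+x^4P+x^5O$ is stable under $X$. By the first
equation of (5.6),
\[
\rho\equiv r_0+r_2x^2-\kappa_0x^3y\pmod V,\qquad r_0,r_2,\kappa_0\in P.
\]
The second equation then says that $-6r_0-4r_2x^2+5\kappa_0x^3y\in V$. This
forces $r_0=r_2=\kappa_0=0$, so $\rho\in V$. Adding $\nu^nu'$ to $u$ and
$\nu^nv'$ to $v$ changes $\rho$ by $2x^3v'-3x^4u'$. We can therefore make
$\rho=0$.

After this change, (5.6) gives $\kappa=0$ and $2\beta=3x\alpha$. Both $\alpha$
and $x\alpha$ then lie in $\cD$, so $\alpha\in x^2O$. Adding $\nu^ne'$ to $e$
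changes $\alpha$ by $2\partial_ye'$ and does not affect $\kappa$ or $\rho$. The
choice $e'=-\frac12\int_0^y\alpha\,dy$ lies in $\cD$ and makes $\alpha=0$, and
hence also $\beta=0$. So (5.5) holds modulo $\nu^{n+1}$, and by induction it
holds exactly.

For the second step, note that the last two relations of (5.5) are the defining
relations of the ring ${\mathbb C}[s^2,s^3]$. The ring
${\mathbb C}[s^2,s^3,t^2,t^3]$ therefore acts on $\cD[[\nu]]$. Here $s^2,s^3$
act as left multiplication by $u,v$, and $t^2,t^3$ as right multiplication.
Modulo $\nu$, the monomial $s^jt^l$ acts as multiplication by $x^{j+l}$. The
polynomial $s^2t^2(s-t)^k$ belongs to this ring, so we may define
\[
Z_k=s^2t^2(s-t)^k\cdot(x^2y^5)\in\cD[[\nu]],\qquad k=0,1,2,\dots \tag{5.7}
\]
These elements obey
\[
s^2t^2(s^2+st+t^2)\cdot Z_{k+1}=s^2t^2(s^3-t^3)\cdot Z_k. \tag{5.8}
\]

The operator on the left is $3x^6+{\cal O}(\nu)$, and multiplication by $x^6$
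is injective. Since $s^3-t^3=\nu\langle v,\cdot\rangle$, the operator on the
right is $-3\nu x^5\partial_y+{\cal O}(\nu^2)$. By induction,
$Z_k=\nu^kb_k+{\cal O}(\nu^{k+1})$ with $b_k\in\cD$ and
\[
b_0=x^6y^5,\qquad x\,b_{k+1}=-\partial_yb_k. \tag{5.9}
\]
Hence $b_5=-120\,x$. But $x\notin\cD$. This contradiction proves (D).

It follows that no system with a fold point has a star product defined locally
on its Dirac observables. The obstruction is not an ordinary BRST anomaly,
which would lie in ghost number two. For the system (5.1), the ideal in (2.10)
contains $dq^j$, $dp_j$ and $dx\,dy$, so $\cB$ vanishes in ghost numbers two
and higher.

\section{Conclusion}

Classical unified dynamics needs no regularity, no irreducibility, no constant
rank and no Abelian basis. For any finite set of constraints, the Jacobian ring
of $W=\omega+d(C_\alpha\Theta^\alpha)$ is a BRST complex for the Dirac
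observables. In the regular case it reduces to the standard complex along the
gauge orbits. Its brackets come from a generating equation whose solution
exists and is unique up to a canonical transformation. At the operator level
the rank conditions cannot be dropped, since already the generic degeneration
of second--class constraints excludes a star product. We have not determined
which non--generic degenerations can still be quantized.

\end{document}
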